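\documentclass[reqno, 10pt]{amsart}

\usepackage{amsmath, amsfonts, a4wide}

\title[Reducible connections and the orbit of the flat connection]
{A short proof that reducible self-dual connections lie in the orbit of the flat connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{dolbeault}{Dolbeault lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{C})}
\newcommand{\SU}{\mathrm{SU}_2}
\newcommand{\Vz}{\mathcal{V}^0_{\epsilon}}
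\newcommand{\Ve}{\mathcal{V}_{\epsilon}}

\begin{document}

\begin{abstract}
We give a short proof of Grant's theorem that reducible solutions of the $\SU$ self-dual Yang--Mills equations lie in the orbit of the flat connection under the non-local symmetry group. It consists of one application of the Dolbeault lemma, followed by a square root. The conclusion holds globally on $\R^4$, and on other domains after shrinking. We show that the shrinking cannot be avoided on any domain other than $\R^4$.
\end{abstract}
\maketitle

\section{Introduction}

Reducible connections give rise to singular points in the moduli spaces of gauge theory, and it is natural to ask how they appear from the side of integrable systems. The self-dual Yang--Mills equations have an infinite-dimensional algebra of non-local symmetries~\cite{CGSW,CGW,UN}. Crane~\cite{Cr} exponentiated these to an action $G \mapsto gGg^*$ on the patching matrices of Ward's construction~\cite{Wa}. The main result of Grant's paper~\cite[Theorem~4.1]{G1} is that a reducible self-dual connection on a simply-connected open set $U \subseteq \R^4$ lies in the orbit of the flat connection under this action.

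Grant's proof, the only one known to us, has four stages. An analysis of Yang's $J$-function classifies the reducible solutions in terms of harmonic functions. The Penrose transform~\cite{Hi} represents each harmonic function by a contour integral. A second contour integral produces a diagonal patching matrix. Finally, this matrix is recognised as lying on a flow that starts at the identity.

We keep the idea of the last stage and dispense with the other three. In a suitable gauge, the linear problem of a reducible connection is a single scalar equation $\bar\partial f = -\alpha^{0,1}$ on twistor space, and self-duality says that its right-hand side is $\bar\partial$-closed. The Dolbeault lemma on a polydisc supplies $f$, and the required symmetry is $g = \exp(\frac12 (f+f^*)\tau_3)$. The interpretation of self-duality as $\bar\partial$-integrability is standard~\cite{AHS,Po}.

The domain in the statement needs care. Grant notes that domains generally shrink under the action~\cite[Remark~4.2]{G1}. If his theorem is read as saying that the symmetry always exists over the whole of the given set $U$, then it is true for $U = \R^4$ and \emph{false for every other $U$}, balls included. We prove both assertions. For arbitrary $U$, we prove the theorem near every point, which determines the connection when $U$ is simply connected. We also prove it on all of $U$ in every case where the construction of~\cite{G1} can be carried out over $U$.

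\medskip
Section~\ref{sec:prelim} fixes notation. The proof occupies Proposition~\ref{prop:diag} and Theorem~\ref{thm:main}, and uses nothing that comes later. Section~\ref{sec:irr} shows that, on a star-shaped domain, every connection that has a patching matrix lies in the same orbit, whether or not it is reducible. The counterexample on a fixed domain is in the Appendix.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The self-dual Yang--Mills equations}
We follow the conventions of~\cite{G1,G2}. A point $x \in \R^4$ has complex coordinates $u = x^1 + ix^2$ and $v = x^3 - ix^4$. Throughout, $U \subseteq \R^4$ is a non-empty connected open set, and $\A \in \Omega^1(U, \mathfrak{su}_2)$ is a smooth connection with curvature $\mathbf{F} = d\A + \A \wedge \A$. For $z \in \C$, put
\[
X = \partial_{\bar u} - z\partial_v, \qquad Y = \partial_{\bar v} + z\partial_u .
\]
The connection is \emph{self-dual} if
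\[
\mathbf{F}(X,Y) = F_{\bar u \bar v} - z\,(F_{u\bar u} + F_{v\bar v}) + z^2 F_{uv}
\]
vanishes for all $z$.

The functions $w_1 = u - z\bar v$ and $w_2 = v + z\bar u$ are real-linear in $x$ and satisfy
\begin{equation}
|w_1|^2 + |w_2|^2 = (1 + |z|^2)\,|x|^2.
\label{norm}
\end{equation}
Hence $(x,z) \mapsto (w_1,w_2,z)$ identifies $\R^4 \times \C$ with $\C^3$. The word \emph{holomorphic} and the operator $\bar\partial$ refer to this complex structure. Taking $\partial_{\bar z}$ at fixed $x$, the fields $X, Y, \partial_{\bar z}$ annihilate $w_1, w_2, z$. They therefore form a frame for the vectors of type $(0,1)$.

\subsection{The linear problem and the patching matrix}
For $\epsilon > 0$, let
\[
\Vz = \{ |z| < 1+\epsilon \}, \qquad \Ve = \{ (1+\epsilon)^{-1} < |z| < 1+\epsilon \}.
\]
A \emph{solution of the linear problem over $U$} is a smooth map $\Psi\colon U \times \Vz \to \SL$, for some $\epsilon > 0$, with
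\begin{equation}
X\Psi = -\A(X)\Psi, \qquad Y\Psi = -\A(Y)\Psi, \qquad \partial_{\bar z}\Psi = 0.
\label{ALP}
\end{equation}
For a scalar or matrix function $h$, write $h^*(x,z) = h(x,-1/\bar z)^{\dagger}$. The \emph{patching matrix} defined by $\Psi$ is
\[
G = \Psi^*\Psi \colon U \times \Ve \to \SL .
\]

Clearly $G^* = G$. The complex conjugates of $X$ and $Y$ at $z$ are multiples of $Y$ and $X$ at $-1/\bar z$, so the operation $*$ preserves holomorphic maps. For the same reason, and because $\A$ is skew-Hermitian, \eqref{ALP} gives $X\Psi^* = \Psi^*\A(X)$ and $Y\Psi^* = \Psi^*\A(Y)$. Thus $G$ is holomorphic.

The patching matrix determines the connection up to gauge. Indeed, if $\Psi_1^*\Psi_1 = \Psi_2^*\Psi_2$, then $k = \Psi_2\Psi_1^{-1}$ satisfies $k = (k^*)^{-1}$. By Liouville's theorem, $k$ is independent of $z$. It is then unitary, and~\eqref{ALP} shows that it carries one connection to the other.

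\subsection{Non-local symmetries}
The non-local symmetry group consists of the holomorphic maps $g\colon U \times \Ve \to \SL$, acting by $G \mapsto gGg^*$ (see \cite[Chapter~IV.C]{Cr} and~\cite[Theorem~2.6]{G1}). The flat connection has $\Psi = G = \Id$.

\begin{definition}
A self-dual connection \emph{lies in the orbit of the flat connection on $U$} if it has a patching matrix of the form $gg^*$, with $g\colon U \times \Ve \to \SL$ holomorphic.
\end{definition}

\section{Reducible connections}

A connection is \emph{reducible} if it is fixed by a gauge transformation other than $\pm\Id$. Let $\tau_3 = \mathrm{diag}(1,-1)$. Our only analytic input is the following textbook fact~\cite[Corollary~1.3.9]{Hu}.

\begin{dolbeault}
On an open polydisc in $\C^n$, whose radii may be infinite, every smooth $\bar\partial$-closed $(0,1)$-form equals $\bar\partial f$ for some smooth function $f$.
\end{dolbeault}

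We write $B_R$ for the open ball of radius $R$ about a given point, which we take as the origin. We allow $B_\infty = \R^4$.

\begin{proposition}
\label{prop:diag}
Let $\A$ be a reducible self-dual connection on $U$, and let $B_R \subseteq U$, where $0 < R \le \infty$. In a suitable gauge, the linear problem over $B_{R/4}$ has a solution of the form $\Psi = \exp(f\tau_3)$.
\end{proposition}

\begin{proof}
Let $\gamma \ne \pm\Id$ fix $\A$, so that $d\gamma + [\A,\gamma] = 0$. Being parallel, $\gamma$ is nowhere equal to $\pm\Id$. Trivialise the bundle over $B_R$ by parallel transport along rays from the origin. In this gauge $\gamma$ is constant, and a constant change of basis makes it diagonal, with distinct entries. Then $[\A,\gamma] = 0$, so $\A = \alpha\tau_3$ for an imaginary one-form $\alpha$.

Pull $\alpha$ back to $B_R \times \C$. Self-duality gives $d\alpha(X,Y) = 0$, and $d\alpha(\partial_{\bar z},\cdot) = 0$ because $\alpha$ is a pull-back. Hence $\bar\partial\alpha^{0,1} = (d\alpha)^{0,2} = 0$. By~\eqref{norm}, the polydisc
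\[
P = \{ |w_1| < R/\sqrt2,\ |w_2| < R/\sqrt2,\ |z| < 2 \}
\]
lies in $B_R \times \C$ and contains $B_{R/4} \times \{|z| < 2\}$. The Dolbeault lemma gives a function $f$ on $P$ with $\bar\partial f = -\alpha^{0,1}$, that is,
\begin{equation}
Xf = -\alpha(X), \qquad Yf = -\alpha(Y), \qquad \partial_{\bar z}f = 0.
\label{scalar}
\end{equation}
These are the equations~\eqref{ALP} for $\Psi = \exp(f\tau_3)$.
\end{proof}

\begin{remark}
\label{rem:radius}
The $\bar\partial$-equation is also solvable on convex domains~\cite[Corollary~4.2.6]{Ho}. Replacing $P$ by $\{|w_1|^2 + |w_2|^2 < R^2,\ |z| < 1+\epsilon\}$, with $\epsilon$ small, improves $R/4$ to any radius less than $R/\sqrt2$. Proposition~\ref{prop:counter} shows that the constant $1/\sqrt2$ is sharp.
\end{remark}

\section{Orbit of the flat connection}

\begin{theorem}
\label{thm:main}
Let $\A$ be a reducible self-dual connection on $U$. Then $\A$ lies in the orbit of the flat connection under the non-local symmetry group. More precisely, it lies in this orbit
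\begin{itemize}
\item[(a)] on a ball about each point of $U$;
\item[(b)] on the whole of $U$, if $U = \R^4$;
\item[(c)] on the whole of $U$, for any $U$ over which the linear problem has, in some gauge, a solution $\Psi = \exp(f\tau_3)$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:diag}, it suffices to prove~(c). The patching matrix is
\[
G = \Psi^*\Psi = \exp(\varphi\tau_3), \qquad \varphi = f + f^* .
\]
The function $\varphi$ is holomorphic, since $G$ is, and $\varphi^* = \varphi$. Therefore $g = \exp(\frac12\varphi\tau_3)$ is a holomorphic map $U \times \Ve \to \SL$ with $g^* = g$, and $gg^* = G$.
\end{proof}

\begin{remark}
Case~(c) contains everything that the argument of~\cite{G1} yields on a fixed domain. When the contour integrals of~\cite[Proposition~3.3]{G1} are defined over $U$, their output is precisely a solution $\exp(f\tau_3)$. The flow used there is also visible here: the one-parameter group $\exp(\frac t2\varphi\tau_3)$ carries $\Id$ to $\exp(t\varphi\tau_3)$, which is the patching matrix of $t\A$.
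\end{remark}

\begin{remark}
\label{rem:germ}
When $U$ is simply connected, the symmetry found in~(a) determines $\A$ on all of $U$. This is because two reducible self-dual connections that are gauge equivalent on a ball are gauge equivalent on $U$. To see this, use the eigenbundles of their parallel automorphisms to split them as $L \oplus L^{-1}$ and $M \oplus M^{-1}$. After replacing $M$ by $M^{-1}$ if necessary, the curvatures of $L$ and $M$ agree on some open set. These curvatures are closed self-dual two-forms, so they have harmonic coefficients and agree throughout $U$. Thus $M \otimes L^{-1}$ is flat, and hence trivial as a bundle with connection.
\end{remark}

\begin{example}
For $\alpha = \frac12(\bar u\,du - u\,d\bar u - \bar v\,dv + v\,d\bar v)$, the function $f = \frac12(|u|^2 - |v|^2) - z\bar u\bar v$ solves~\eqref{scalar}. We find $\varphi = w_1w_2/z$, which recovers the patching matrix of~\cite[Example~3.5]{G1}.
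\end{example}

\section{Connections that need not be reducible}
\label{sec:irr}

On a star-shaped domain, the square root above can be replaced by the solution of a linear ordinary differential equation, and the patching matrix need not be diagonal. The device is Moser's deformation argument~\cite{Mo}.

\begin{proposition}
\label{prop:star}
Let $U$ be star-shaped. A self-dual connection lies in the orbit of the flat connection on $U$ if and only if it has a patching matrix over $U$.
\end{proposition}

\begin{proof}
Necessity is part of the definition. For sufficiency, let $U$ be star-shaped about the origin. Replacing $\Psi(x,z)$ by $\Psi(x,z)\Psi(0,z)^{-1}$, we may assume that $G(0,z) = \Id$. For $0 \le t \le 1$, the maps $G_t(x,z) = G(tx,z)$ are holomorphic, with $G_t^* = G_t$, $G_0 = \Id$ and $G_1 = G$. Put $S_t = \frac12\dot G_t G_t^{-1}$ and solve
\[
\dot g_t = S_t g_t, \qquad g_0 = \Id .
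\]
Since $S_t$ is holomorphic and trace-free, $g_t$ is a holomorphic map $U \times \Ve \to \SL$. Both $G_t$ and $g_tg_t^*$ solve the linear equation $\dot H = S_tH + HS_t^*$ with $H(0) = \Id$. Hence $G = g_1g_1^*$.
\end{proof}

\begin{remark}
Every self-dual connection on $\R^4$ has a patching matrix (see~\cite[Section~2.2]{G2}), because holomorphic vector bundles on $\C^2 \times \Vz$ are trivial~\cite{Gra}. So all self-dual $\SU$ connections on $\R^4$ lie in a single orbit. Takasaki~\cite{Ta} considered the corresponding transitivity without reality conditions, and \cite[Remark~4.3]{G1} saw no reason to expect it for $\SU$. We do not know of an earlier statement of Proposition~\ref{prop:star}. The small orbits found in~\cite{G2} concern symmetries that preserve the $L^2$ condition on the curvature, which is not imposed here.
\end{remark}

\section{Final remarks}

Grant's theorem rests on two facts: a scalar $\bar\partial$-equation can be solved on a polydisc, and an exponential has a square root. The second holds on any domain. The first accounts for the shrinking, since $U \times \Vz$ is open in $\C^3$ but need not be Stein. It is at this point that the existence of $\Psi$ over an arbitrary simply-connected set, which is taken for granted in~\cite[Section~2.2]{G1}, fails.

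One question about individual connections is treated neither here nor by the argument of~\cite{G1}. If $U$ is not star-shaped, and a connection has a patching matrix over $U$ but no diagonal solution of the linear problem, we do not decide whether $g$ exists over all of $U$.

\appendix
\section{The domain cannot be held fixed}

On $\R^4 \setminus \{0\}$, put $\rho = |u|^2 + |v|^2$ and
\begin{equation}
\A = \alpha\tau_3, \qquad \alpha = \frac{u\,d\bar u + v\,d\bar v - \bar u\,du - \bar v\,dv}{2\rho^2}.
\label{singular}
\end{equation}
This is the reducible connection that~\cite{G1} associates with the harmonic function $1/\rho$. We have $\alpha(X) = (u + z\bar v)/2\rho^2$ and $\alpha(Y) = (v - z\bar u)/2\rho^2$. Using $X\rho = w_1$, $Y\rho = w_2$ and $uw_2 - vw_1 = z\rho$, one checks that
\[
f_1 = \frac{u}{\rho w_1} - \frac{1}{2\rho}, \qquad f_2 = \frac{v}{\rho w_2} - \frac{1}{2\rho}
\]
solve~\eqref{scalar} where $w_1 \ne 0$ and $w_2 \ne 0$, respectively. Since $[X,Y] = 0$, it follows that $d\alpha(X,Y) = 0$, so $\A$ is self-dual. Moreover,
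\begin{equation}
f_1 - f_2 = \frac{z}{w_1w_2}.
\label{jump}
\end{equation}

\begin{proposition}
\label{prop:counter}
Let $B$ be an open ball of radius $r$ whose centre is at distance $R$ from the origin, where $R/\sqrt2 < r \le R$. Then the connection~\eqref{singular} has no solution of the linear problem over $B$.
\end{proposition}

\begin{proof}
The linear action of $\SU$ on $(u,v)$ preserves $\alpha$ and the span of $X, Y$, so we may take the centre to be $(u,v) = (R,0)$. By~\eqref{norm}, the set $B \times \C$ is then given by
\[
|w_1 - R|^2 + |w_2 - Rz|^2 < r^2(1 + |z|^2).
\]
Suppose that a solution $\Psi$ exists, and let $s$ be an entry of its first row. Then $h_j = e^{-f_j}s$ is holomorphic on the part of $B \times \{|z|<1\}$ where $w_j \ne 0$.

Since $R^2 < 2r^2$, we may choose $b > 0$ and $0 < \delta < 1$ with $R^2(1+b^2) < r^2(1+\delta^2)$. As $r \le R$, this implies $Rb < r\delta$, and so $b < \delta$. Restrict $h_1$ and $h_2$ to the complex surface
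\[
(w_1,w_2,z) = \bigl(t,\ R(z-b),\ z\bigr).
\]
A point of this surface lies over $B$ when $|t-R|^2 + R^2b^2 < r^2(1+|z|^2)$. The disc
\[
\Delta = \{ t \in \C : |t-R|^2 + R^2b^2 < r^2(1+\delta^2) \}
\]
contains $0$ and $R$. Writing $N = \{\delta < |z| < 1\}$, we see that $h_2(t,z)$ is holomorphic on $\Delta \times N$ and $h_1(t,z)$ on $(\Delta \setminus \{0\}) \times N$. By~\eqref{jump},
\begin{equation}
h_1(t,z) = h_2(t,z)\,\exp\left( -\frac{z}{Rt(z-b)} \right).
\label{hh}
\end{equation}

We now apply Hartogs' argument. For $t$ near $R$, the whole disc $|z| < 1$ lies over $B$, because $Rb < r$. The negative Laurent coefficients of $h_1(t,\cdot)$ therefore vanish for such $t$. They are holomorphic in $t$, so they vanish throughout $\Delta \setminus \{0\}$. Thus $h_1(t,\cdot)$ extends holomorphically to the unit disc for every $t \in \Delta \setminus \{0\}$.

Since $\Psi$ is invertible, we may choose $s$ so that $h_2(0,\cdot)$ is not identically zero. Choose a circle $C \subset N$, centred at $0$, on which $h_2(0,\cdot)$ has no zeros, and let $n$ be its winding number along $C$. For small $t \ne 0$, equation~\eqref{hh} shows that $h_1(t,\cdot)$ also has winding number $n$. It therefore has $n$ zeros inside $C$, and their sum is
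\[
\frac{1}{2\pi i}\oint_C z\,\frac{\partial_z h_1}{h_1}\,dz
= \frac{1}{2\pi i}\oint_C z\,\frac{\partial_z h_2}{h_2}\,dz + \frac{b}{Rt}.
\]
The left-hand side has modulus at most $n$, and the integral on the right stays bounded as $t \to 0$. Since $b \ne 0$, this is a contradiction.
\end{proof}

\begin{corollary}
Every reducible self-dual connection on $U$ lies in the orbit of the flat connection on the whole of $U$ if and only if $U = \R^4$.
\end{corollary}

\begin{proof}
For $U = \R^4$, this is Theorem~\ref{thm:main}(b). Otherwise, choose a point of $U$ and translate a nearest point of the complement to the origin. The connection~\eqref{singular} is then smooth on $U$, and $U$ contains a ball as in Proposition~\ref{prop:counter} with $r = R$. This connection has no patching matrix over $U$, so it is not in the orbit on $U$.
\end{proof}

\end{document}
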